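\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}[Cor]{Proposition}
\newtheorem{Lem}[Cor]{Lemma}
\newtheorem{Fact}[Cor]{Fact}

\renewcommand\le{\leqslant} \renewcommand\ge{\geqslant}
\def\<{\left<} \def\>{\right>}
\def\C{{\mathbb C}}
\def\cL{{\mathcal L}} \def\cO{{\mathcal O}}
\def\mult{\operatorname{mult}} \def\ord{\operatorname{ord}}
\def\dist{\operatorname{dist}}
\def\onL{{\vert_{\cL}}}

\begin{document}

\title[Intersection multiplicities of Noetherian functions]
{Non-isolated intersection multiplicities of Noetherian functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Restrict two polynomials to a leaf of the foliation of $\C^n$ given by
  two commuting polynomial vector fields, and discard the branches that
  their zero sets share at a nonsingular point. Binyamini and Novikov
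  proved that \emph{the intersection multiplicity of what remains has an
  effective bound depending only on $n$ and the degrees}. We give a short
  proof by applying Rouch\'e's theorem along a single branch. The other
  ingredients are the multiplicity estimate for a nonsingular trajectory
  of one vector field and the {\L}ojasiewicz inequality for polynomials.
  An additional dimension count gives the explicit bound $d^{64n^4}$,
  where $d\ge n$ bounds the degrees of the fields and of the product of
  the two polynomials.
\end{abstract}
\maketitle

\section{Introduction}

Commuting polynomial vector fields on $X=\C^n$ define a foliation, and
polynomials restricted to its leaves are known as \emph{Noetherian
functions}. These functions are usually transcendental. Nevertheless,
Khovanskii conjectured that locally they behave like polynomials:
\emph{the complexity of a germ defined by Noetherian equations should be
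effectively controlled by the dimension and the degrees}.

For one-dimensional leaves the problem is to bound the order of a
polynomial along a trajectory of a vector field at a nonsingular point.
Such estimates are classical, and we use the one due to Gabrielov
\cite{Gab}. Gabrielov and Khovanskii \cite{GabKho} treated isolated common
zeros on leaves of any dimension.

Non-isolated zeros on two-dimensional leaves were treated by Binyamini and
Novikov \cite{BN}. They bounded the intersection multiplicity of two
Noetherian curves with their common branches removed, a quantity suggested
by Gabrielov. Their proof enlarges a pair of ideals, one global and one
local, by three kinds of extensions in a nested induction. It relies on
effective computation of radicals, and on a monodromy argument which
extends equations from the leaf to the ambient space. The result also
follows from their later theorem on Noetherian deformations
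\cite[Theorem~1]{BN:def}, which is much more general and gives here a bound
of the form $d^{O(n^{43})}$. That proof is an induction on the dimension of
the locus of non-isolated intersections, built on \cite{GabKho} and on the
multiplicity operators of \cite{BN:mo}. For subsequent work on Khovanskii's
conjecture see \cite{Bin}.

In this paper we prove the theorem of \cite{BN} directly, with no
operations on ideals, no induction on dimension and no separate treatment
of isolated intersections. It is enough to show that distinct branches of
one Noetherian curve $\{P=0\}$ cannot be too close. If $k$ branches are
much closer to each other than to the rest, then $P$ and its first $k-1$
transversal derivatives are very small along them. The {\L}ojasiewicz
inequality then produces an exact $k$-fold branch on a nearby leaf. By
Rouch\'e's theorem this branch follows the original ones out to a fixed
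distance, and in the limit it forces all $k$ of them to coincide.

Several of the ingredients are borrowed. Poisson brackets and the
comparison with nearby leaves appear in \cite{BN}. Orders along a branch,
the distance to an algebraic set of degenerate points and perturbation
arguments of Rouch\'e type are all used in \cite{BN:mo,BN:def}. Bounding
the contact of a singular trajectory with invariant varieties is the idea
behind Nesterenko's D-property \cite{Nes}. The simplification comes from
applying these ideas to the Hamiltonian field of one derivative of $P$.
Its trajectories are level curves, so they can be continued by solving a
single equation in a single variable.

\section{Setup and notation}

Throughout, $V_1,V_2$ are commuting polynomial vector fields on $X=\C^n$
which are linearly independent at a point $p$, and $\cL$ is the germ of
their leaf at $p$. For $f,g$ in the ring $\cO_p(\cL)$ of holomorphic germs
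we put $\mult_p\<f,g\>=\dim_\C\cO_p(\cL)/\<f,g\>$.

Besides textbook material on plane curves \cite{CA}, we use two results.

\begin{Fact}[{\cite[Theorem~3 of the arXiv version]{Gab}}]\label{fact:gab}
  Let a polynomial $A$ and a polynomial vector field $\xi$ on $\C^n$ have
  degrees at most $\delta$, where $\delta\ge n\ge2$, and let
  $\xi(w)\neq0$. Then the restriction of $A$ to the trajectory of $\xi$
  through $w$ either is identically zero or has order at $w$ at most
  \[
    2^{2n-1}\sum_{i=1}^n\bigl(\delta+(i-1)(\delta-1)\bigr)^{2n}
    \le\delta^{6n}.
  \]
\end{Fact}

\begin{Fact}[\cite{JKS}]\label{fact:loj}
  Let $A_1,\ldots,A_s$ be polynomials on $\C^n$ of degrees at most
  $\delta$, where $\delta\ge3$, with nonempty common zero set $W$. Then for
  $q$ in any bounded set,
  \[
    \dist(q,W)^{\delta^n}=O\bigl(\max_i|A_i(q)|\bigr).
  \]
\end{Fact}

Fix a polynomial $P$ with $P(p)=0$ and $P\onL\not\equiv0$, and an integer
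$d\ge n$ bounding the degrees of $P,V_1,V_2$. Since the fields commute,
there are holomorphic coordinates $(x,y,z)\in\C\times\C\times\C^{n-2}$
centered at $p$ in which
\[
  V_1=\partial_x,\qquad V_2=\partial_y,\qquad \cL=\{z=0\}.
\]
We write points in these coordinates, but the word ``polynomial'' always
refers to the original coordinates of $X$.

Let $m$ be the order of $P\onL$ at $p$. After replacing $V_1,V_2$ by
generic constant linear combinations, and changing $x,y$ accordingly,
$P(0,y,0)$ has order exactly $m$. Fact~\ref{fact:gab} applied to $V_2$
gives
\begin{equation}\label{eq:m}
  m\le d^{6n}.
\end{equation}
By the theorems of Weierstrass and Puiseux,
\begin{equation}\label{eq:roots}
  P(x,y,0)=u(x,y)\prod_{i=1}^m\bigl(y-\eta_i(x)\bigr),\qquad u(0,0)\neq0,
\end{equation}
where the \emph{roots} $\eta_i$ are convergent Puiseux series, not
necessarily distinct. We write $\ord$ for the leading exponent of a Puiseux
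series, with $\ord0=\infty$. The $y$-axis is not tangent to the curve
$\{P\onL=0\}$, so $\ord\eta_i\ge1$.

We regard Puiseux series as holomorphic functions on the half-disc
\[
  S=\{x:\ |x|<r,\ \operatorname{Re}x>0\},
\]
where $r>0$ will be decreased finitely many times. A series of finite order
$c$ has modulus comparable to $|x|^c$ on $S$. Each root has a bounded
derivative, and is therefore Lipschitz on $S$.

\section{Derivatives along a branch}\label{sec:branch}

Fix a root $\eta$, and let $\mu$ be the number of times it occurs
in~\eqref{eq:roots}. Put
\[
  \gamma(x)=(x,\eta(x),0),\qquad \ord_\gamma A=\ord(A\circ\gamma).
\]
We study the polynomials $P_j=V_2^jP$ and their orders
$v_j=\ord_\gamma P_j$ for $0\le j\le m$. By~\eqref{eq:roots},
\begin{equation}\label{eq:v}
  v_0=\cdots=v_{\mu-1}=\infty,\qquad
  v_\mu=\sum_{\eta_i\neq\eta}\ord(\eta-\eta_i)<\infty,\qquad v_m=0.
\end{equation}
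Thus $v_\mu$ is the total contact of $\eta$ with the other roots. We bound
it by descending from $v_m$, using the constants
\begin{equation}\label{eq:const}
  D=(m+2)d,\qquad M=D^{6n},\qquad E=\bigl((M+1)D\bigr)^n,\qquad C=2E+M.
\end{equation}

\begin{Prop}\label{prop:gap}
  If $\mu<k\le m$ and $v_k<\infty$, then $v_j\le C(v_k+1)$ for some $j<k$.
\end{Prop}

Write $c=v_k$ and suppose, to the contrary, that
\begin{equation}\label{eq:contrary}
  v_j>C(c+1)\qquad\text{for all }j<k.
\end{equation}
We reach a contradiction in three steps. The constants implied by
$O(\cdot)$ may depend on all the fixed data, but not on the variables
$x,y,t$.

\subsection{A point on a nearby leaf}

Let $Q=P_{k-1}$ and consider its Hamiltonian field
\[
  \xi=(V_2Q)V_1-(V_1Q)V_2 .
\]
This is a polynomial vector field with $\xi Q=0$ and $\xi z=0$. The degrees
of $\xi$ and of all $P_j$ are at most $D$, so the algebraic set
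\[
  W=\{w\in X:\ (\xi^iP_j)(w)=0\ \text{ for }0\le i\le M,\ 0\le j<k\}
\]
is given by equations of degrees at most $(M+1)D$.

For any polynomial $A$ the chain rule gives
\[
  (\xi A)\circ\gamma
  =(Q_y\circ\gamma)\,(A\circ\gamma)'-(A_y\circ\gamma)\,(Q\circ\gamma)',
\]
so $\ord_\gamma\xi A\ge\min(\ord_\gamma A,\ord_\gamma Q)-1$; compare
\cite[Theorem~3]{BN:mo}. By~\eqref{eq:contrary} and induction on $i$, each
equation $\xi^iP_j$ of $W$ satisfies
\[
  \ord_\gamma\xi^iP_j>C(c+1)-i\ge(2c+2)E.
\]
In particular $p\in W$, and Fact~\ref{fact:loj} gives
$\dist(\gamma(t),W)=O(t^{2c+2})$ for small real $t>0$. Our coordinate chart
is bi-Lipschitz near $p$, so we may choose points
\begin{equation}\label{eq:wt}
  w_t=(x_t,y_t,z_t)\in W,\qquad w_t=(t,\eta(t),0)+O(t^{2c+2}).
\end{equation}
No regularity of $w_t$ in $t$ is needed.

\subsection{Continuation along the branch}

Let $S_t=\{x\in S:|x|>t/2\}$. For $x\in S_t$ and $y$ in the disc
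\[
  \Delta_x=\{y:\ |y-\eta(x)|\le|x|^{c+1}\},
\]
Taylor's formula at $\gamma(x)$ gives
\[
  Q(x,y,z_t)=P_k(\gamma(x))\,(y-\eta(x))+O(|x|^{2c+2}).
\]
Indeed, $Q_y=P_k$, and each of $Q(\gamma(x))$, $(y-\eta(x))^2$ and $z_t$ is
$O(|x|^{2c+2})$: the first by~\eqref{eq:contrary}, and the last
by~\eqref{eq:wt} and $t<2|x|$. On $\partial\Delta_x$ the linear term has
modulus comparable to $|x|^{2c+1}$. It therefore dominates the error once
$r$ is small enough, and \emph{this choice of $r$ is independent of $t$}.
By Rouch\'e's theorem, $Q(x,\cdot,z_t)$ has exactly one zero $Y_t(x)$ in
$\Delta_x$. This zero is simple and interior, so $Y_t$ is holomorphic on
$S_t$. Consider the connected curve
\[
  \Gamma_t=\{(x,Y_t(x),z_t):\ x\in S_t\}.
\]

For small $t$ this curve passes through $w_t$. Indeed,
by~\eqref{eq:wt} we have $x_t\in S_t$ and, since $\eta$ is Lipschitz,
$y_t-\eta(x_t)=O(t^{2c+2})$. Hence $y_t\in\Delta_{x_t}$, and $Q(w_t)=0$
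gives $y_t=Y_t(x_t)$.

As this zero is simple, $\xi x=Q_y$ does not vanish at $w_t$. Since $\xi$
preserves $Q$ and $z$, the germ of $\Gamma_t$ at $w_t$ is a nonsingular
trajectory of $\xi$. By the definition of $W$, each $P_j$ with $j<k$ has
order greater than $M=D^{6n}$ at $w_t$ along this trajectory.
Fact~\ref{fact:gab} and the identity theorem now give
\begin{equation}\label{eq:vanish}
  P_0=\cdots=P_{k-1}=0\qquad\text{on all of }\Gamma_t.
\end{equation}

\subsection{Return to the leaf}

Fix $x\in S$. Then $x\in S_t$ for all small $t$, and the points $Y_t(x)$
have a limit point $y^*\in\Delta_x$ as $t\to0$. Since $z_t\to0$,
\eqref{eq:vanish} shows that $P_j(x,y^*,0)=0$ for all $j<k$. Moreover,
$P_k(x,y,0)=P_k(\gamma(x))+O(|x|^{c+1})$ for $y\in\Delta_x$. Taylor's
formula in $y$ at $y^*$ therefore gives
\[
  0=P(x,\eta(x),0)
  =\frac{(\eta(x)-y^*)^k}{k!}\Bigl(P_k(\gamma(x))+O(|x|^{c+1})\Bigr).
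\]
The last factor is nonzero for small $x$, because $P_k\circ\gamma$ has
order $c$. Hence $y^*=\eta(x)$. As $\mu<k$, it follows that
$P_\mu(\gamma(x))=0$ for all small $x\in S$. This contradicts
$v_\mu<\infty$ and proves Proposition~\ref{prop:gap}. \qed

\section{Intersection Multiplicities}

Let $F,G$ be polynomials, neither identically zero on $\cL$. Factor
\[
  F\onL=h_ff,\qquad G\onL=h_gg
\]
in $\cO_p(\cL)$, where $h_f$ and $h_g$ collect the irreducible factors
shared by the two germs, with the multiplicities they have in $F\onL$ and
$G\onL$ respectively. Let $d\ge n$ be an integer bounding $\deg V_1$,
$\deg V_2$ and $\deg F+\deg G$. The following is \cite[Theorem~1]{BN}, with
an explicit bound.

\begin{Thm}\label{thm:main}
  The multiplicity $\mult_p\<f,g\>$ is effectively bounded in terms of $d$
  and $n$. Namely, with $m=d^{6n}$ and $C$ given by~\eqref{eq:const},
  \[
    \mult_p\<f,g\>\le m(2C)^m .
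  \]
  The same holds for any two coprime divisors $f,g$ of $(FG)\onL$.
\end{Thm}

\begin{proof}
  Put $P=FG$. If $P(p)\neq0$ the multiplicity is zero. Otherwise we use
  the notation of the previous sections. The stated bound increases with
  $m$, so by~\eqref{eq:m} it suffices to prove it with $m$ equal to the
  order of $P\onL$.

  Let $\eta$ be a root of $P\onL$, of multiplicity $\mu$. Recall that
  $v_m=0$ and that $v_j=\infty$ for $j<\mu$. Repeated application of
  Proposition~\ref{prop:gap} thus gives indices
  \begin{equation}\label{eq:chain}
    m=k_0>k_1>\cdots>k_s=\mu,\qquad v_{k_{i+1}}\le C(v_{k_i}+1).
  \end{equation}
  By induction $v_{k_i}\le(2C)^i$, and so $v_\mu\le(2C)^m$.

  Up to units, $f$ and $g$ are subproducts of~\eqref{eq:roots}, and being
  coprime they have no common root. If $\eta$ is a root of $f$, then
  $\ord g(x,\eta(x))$ is therefore a part of the sum for $v_\mu$
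  in~\eqref{eq:v}, whose terms are positive. The classical formula for the
  intersection number of plane curves \cite{CA} now gives
  \begin{equation}\label{eq:mult}
    \mult_p\<f,g\>=\sum_\eta\ord g(x,\eta(x))\le m\max_\eta v_\mu
    \le m(2C)^m,
  \end{equation}
  where $\eta$ runs over the roots of $f$, counted with multiplicity.
\end{proof}

The last clause of the theorem covers $\mult_p\<f,G\onL\>$ as well, that
is, the intersection of the remaining branches of $F\onL=0$ with the whole
curve $G\onL=0$. Isolated intersections are the case $h_f=h_g=1$.

\section{Appendix}

The proof of Theorem~\ref{thm:main} is complete. Here we show that the same
chain~\eqref{eq:chain} gives a bound polynomial in $d$. The reason is that
the orders of polynomials of bounded degree along $\gamma$ can occupy at
most $n$ widely separated scales. This follows from the usual dimension
count proving that $n+1$ polynomials in $n$ variables are algebraically
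dependent. We keep the notation of Section~\ref{sec:branch} and put
$B=D^{2n}$.

\begin{Lem}\label{lem:scales}
  Let $A_0,\ldots,A_n$ be polynomials of degrees at most $D$ whose orders
  $a_i=\ord_\gamma A_i$ are finite and positive. Then $a_{i+1}<Ba_i$ for
  some $i<n$.
\end{Lem}

\begin{proof}
  Otherwise $(B-1)\sum_{i<l}a_i\le a_l-a_0<a_l$ for every $l$. The
  $B^{n+1}$ products $A_0^{e_0}\cdots A_n^{e_n}$ with $0\le e_i<B$ then
  have distinct finite orders along $\gamma$, and so are linearly
  independent. But their degrees are less than $(n+1)DB$. Since $n+1<D$,
  they lie in a space of dimension at most $((n+1)DB)^n<B^{n+1}$, a
  contradiction.
\end{proof}

\begin{Cor}
  In Theorem~\ref{thm:main} one has $\mult_p\<f,g\>\le d^{64n^4}$.
\end{Cor}

\begin{proof}
  If $1\le T<v_\mu$, then the first of the orders $v_{k_0},v_{k_1},\ldots$
  in~\eqref{eq:chain} to exceed $T$ lies in $(T,2CT]$. If we had
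  $v_\mu>(2CB)^n$, the choices $T=(2CB)^i$ for $i=0,\ldots,n$ would select
  $n+1$ of the polynomials $P_j$ violating Lemma~\ref{lem:scales}. Hence
  $v_\mu\le(2CB)^n$ for every root, and~\eqref{eq:mult} gives
  $\mult_p\<f,g\>\le m(2CB)^n$.

  From $d\ge n\ge2$, \eqref{eq:m} and~\eqref{eq:const} we get
  $6\le D\le d^{7n}$ and $M\le E\le D^{7n^2}$. Thus
  $2CB\le6EB\le D^{9n^2}$, and $m(2CB)^n\le d^{6n+63n^4}\le d^{64n^4}$.
\end{proof}

\end{document}
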